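\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\MO}{\mathcal O}
\newcommand{\MR}{\mathcal R}
\newcommand{\CK}{C^{\mathrm{Kr}}}
\newcommand{\CM}{C^{\mathrm{mon}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\init}{in}
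\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\wt}{wt}

\title{Tropical Polynomials and the Facets of Toric Degenerations\\ of Grassmannians and Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gelfand--Tsetlin polytope is cut out by interlacing inequalities, and the Feigin--Fourier--Littelmann--Vinberg polytope by Dyck path inequalities. We show that both systems are instances of one family, obtained by evaluating the slopes of certain tropical polynomials at the columns of a weight matrix. We prove that this family defines the Newton--Okounkov cone of every normal toric degeneration of a partial flag variety that comes from a monomial order, whatever the degrees in its Khovanskii basis. As a result, we obtain an inequality description of all matching field polytopes that give toric degenerations, and a necessary and sufficient condition for a coherent matching field to give a normal toric degeneration. We also show that, for normal matching field polytopes of bounded facet width, giving a toric degeneration of $\Gr(k,n)$ is detected on a number of columns independent of $n$.
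\end{abstract}

\tableofcontents

\section{Introduction}

We study the toric degenerations of Grassmannians and partial flag varieties that are obtained by assigning weights to the entries of a matrix of variables. A generic weight matrix $M$ selects one term of each Pl\"ucker form, and these choices form a coherent matching field $\Lambda$ in the sense of Sturmfels and Zelevinsky \cite{SZ}. We call $\Lambda$ \emph{toric} if the Pl\"ucker forms are a Khovanskii basis. The matching field polytope $P_\Lambda$ is then a Newton--Okounkov body \cite{KM}.

\smallskip

The main question about matching fields is which of them are toric \cite{MS,CMZ}. For $\Gr(3,n)$, Mohammadi and Shaw answered it under the assumption that the matching field ideal is generated by quadrics \cite{MS}. Further families were found using Gr\"obner bases \cite{HO} and combinatorial mutations \cite{CHM1,CMZ,Kow}. In particular, Clarke, Higashitani and Mohammadi connected the Gelfand--Tsetlin (GT) and Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes through toric matching fields \cite{CHM2}. The two ends of their sequence have well-known facets, as they are the order and chain polytopes of a poset \cite{Sta,ABS}. To our knowledge, no description of the facets was available for an arbitrary toric matching field, or for monomial orders that need generators of higher degree, such as those computed by Bruns and Conca \cite{BC}.

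\smallskip

In this paper, we describe the facets in all the normal cases at once. Regard the columns $M_1,\dots,M_n$ of $M$ as points of $\RR^k$. Given a homogeneous tropical polynomial $h$ of degree $b$ in $k$ variables, write $\partial_i h$ for its right partial derivatives. For a $k\times n$ matrix $A$ whose rows sum to $d$, consider the inequality
\begin{equation}\label{eq: intro}
\sum_{i=1}^k\sum_{j=1}^n \partial_i h(M_j)\,A_{ij}\ \ge\ b\,d.
\end{equation}
We use two classes of polynomials, neither of which depends on $n$ or $M$. The \emph{monotone} polynomials are defined combinatorially, and for $k=3$ their tropical curves are honeycombs. Among them are the \emph{Krylov} polynomials, whose coefficients are valuations of minors of a matrix with columns $T^a\xi_i$. See Section~\ref{sec: polynomials}. For Grassmannians our main result reads as follows. All matrices $A$ are taken to be nonnegative, with equal row sums, and supported on the entries used by $\Lambda$.

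\begin{theoremIntro}[Theorems~\ref{thm: facets} and~\ref{thm: criterion}]
Let $M$ be an integer weight matrix inducing $\Lambda$.
\begin{enumerate}
\item If the initial algebra of the Pl\"ucker algebra is a finitely generated normal monomial algebra, then its exponents are exactly the integer matrices satisfying \eqref{eq: intro} for all Krylov polynomials.
\item If $\Lambda$ is toric, whether normal or not, then $P_\Lambda$ is cut out by \eqref{eq: intro}, with $d=1$, for all monotone polynomials.
\item For general $M$, the matching field $\Lambda$ gives a normal toric degeneration if and only if every integer matrix satisfying \eqref{eq: intro} for all Krylov polynomials is a sum of vertices of $P_\Lambda$.
\end{enumerate}
\end{theoremIntro}

We prove these statements for all partial flag varieties. The inequalities of the GT-polytope come from tropical hyperplanes and those of the FFLV-polytope from their duals, see Examples~\ref{ex: GT} and~\ref{ex: FFLV}. The idea behind the proof comes from mirror symmetry, where facets correspond to holomorphic discs \cite{NNU} and to terms of a superpotential, as in the work of Rietsch and Williams on cluster charts \cite{RW}. The new point is that a formal disc in the flag variety determines a single tropical polynomial, which controls the coefficients of the facet in every column.

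\smallskip

The theorem of Mohammadi and Shaw reduces the question for $\Gr(3,n)$ to six columns when the relations of $P_\Lambda$ are simple. Our second result is a reduction for every $k$ when the facets are simple.

\begin{theoremIntro}[Theorem~\ref{thm: helly}]
Let $\Lambda$ be a coherent matching field for $\Gr(k,n)$, with $k\ge2$, whose polytope is normal and has facet width at most $w$. Then $\Lambda$ is toric if and only if all its restrictions to at most $k(k-1)+(k-1)(w+1)^k$ columns are toric.
\end{theoremIntro}

We note two limits of these results. Being a Krylov polynomial is a realisability condition, for which we have no purely combinatorial characterisation, so our criterion is structural and is not claimed to be a fast algorithm. Also, non-normal toric matching fields exist, as shown for $\Gr(3,9)$ in \cite[Section~3]{BC}. For those we describe the polytope but give no criterion.

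\medskip

\noindent{\bf Outline.} In Section~\ref{sec: prelim}, we fix notation and construct coordinates adapted to a matching field. In Section~\ref{sec: main}, we introduce the tropical polynomials, prove that their inequalities are valid, and show that they account for every facet. In Section~\ref{sec: helly}, we prove the reduction to boundedly many columns.

\section{Preliminaries}\label{sec: prelim}

In this section, we recall Pl\"ucker algebras and matching fields. We then describe the linear space that contains all initial exponents.

\subsection{Pl\"ucker algebras and matching fields}

Fix a nonempty set $E\subseteq[n-1]$ and let $k=\max E$. Let $X=(x_{ij})$ be a $k\times n$ matrix of variables. For $I\subseteq[n]$ with $|I|\in E$, let $p_I$ be the minor of $X$ on the first $|I|$ rows and the columns $I$. The \emph{Pl\"ucker algebra} of the partial flag variety $\Fl(E;n)$ is $R=\CC[p_I]$. The Grassmannian is the case $E=\{k\}$. The ring $R$ is factorial. It is the ring of invariants of the group of block lower triangular matrices whose diagonal blocks end at the elements of $E$ and have determinant one \cite[Section~9.2]{Ful}.

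For $A\in\RR^{k\times n}$, let $\lambda_i(A)$ be its $i$th row sum, let $\lambda_{k+1}=0$, and put $d_m=\lambda_m-\lambda_{m+1}$. We call $f\in R$ \emph{homogeneous} if it is homogeneous in each row of $X$. If $x^A$ occurs in such an $f$, then $f$ has degree $d_m(A)$ in the Pl\"ucker forms of size $m$.

Let $M\in\ZZ^{k\times n}$, with columns $M_1,\dots,M_n$. We write $\wt(f)$ for the least weight $\langle M,A\rangle$ of a term of $f$, and $\init_M(f)$ for the sum of the terms of this weight. \emph{We always assume that each $\init_M(p_I)$ is a single term} $\pm x^{v_I}$. Writing $v_I=\sum_i e_{i,j_i}$, the ordering $(j_1,j_2,\dots)$ of $I$ is a \emph{tuple} of the coherent matching field $\Lambda$ induced by $M$. Let $S_\Lambda$ be the monoid generated by the $v_I$. For Grassmannians, $P_\Lambda$ is their convex hull.

\begin{definition}
The matrix $M$ is a \emph{Khovanskii weight} with monoid $S$ if $\init_M(R)=\CC[S]$ for a finitely generated monoid $S\subseteq\NN^{k\times n}$. The matching field $\Lambda$ is \emph{toric} if $\init_M(R)=\CC[S_\Lambda]$. A monoid $S$ is \emph{normal} if $S=\cone(S)\cap\ZZ S$, and $P_\Lambda$ is \emph{normal} if $S_\Lambda$ is.
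\end{definition}

A Khovanskii weight gives a flat degeneration of $R$ to $\CC[S]$, and every monomial order with a finite Khovanskii basis is represented by such a weight \cite[Chapter~11]{Stu}. The matching field $\Lambda$ is toric exactly when $\CC[S_\Lambda]$ and $R$ have the same Hilbert function. So this property does not depend on the matrix inducing $\Lambda$.

\subsection{The support of a matching field}

Fix $i\in[k]$ and let $m$ be the least element of $E$ with $m\ge i$. Define the \emph{cost} of an injection $\pi\colon[m]\setminus\{i\}\to[n]$ to be $\sum_l (M_{l,\pi(l)}-M_{i,\pi(l)})$. Choose $\pi$ of least cost, let $J_i$ be its image, and let $U_i=\sum_l e_{l,\pi(l)}$. We define
\[
\Sigma=\{(i,j): j\notin J_i\},\qquad
V=\{A\in\RR^{k\times n}: A \text{ is supported on }\Sigma,\ d_m(A)=0\text{ for }m\notin E\},
\]
and we let $V_+\subseteq V$ be the cone on which all entries and all $d_m$ are nonnegative. We write $U_{\le m}=U_1+\dots+U_m$. For Grassmannians, $\Sigma$ is a support set in the sense of \cite{SZ,FR}, where the first part of the next lemma originates.

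\begin{lemma}\label{lem: support}
The following hold.
\begin{enumerate}
\item If $(i,j)\in\Sigma$ then $v_{J_i\cup\{j\}}=U_i+e_{ij}$. Every $v_I$ is supported on $\Sigma$.
\item There are a $k\times n$ matrix $Y=(y_{ij})$ over $R$ and elements $\Phi_m\in R$, for $m\in E$, such that $y_{ij}=0$ outside $\Sigma$ and
\[
\init_M(y_{ij})=x^{U_i}x_{ij}\ \text{ on }\Sigma,\qquad p_I(Y)=\Phi_{|I|}\,p_I,\qquad \init_M(\Phi_m)=x^{U_{\le m}}.
\]
\item For $f\in R$, all exponents of $\init_M(f)$ lie in $V_+$. Moreover, $\ZZ S_\Lambda=V\cap\ZZ^{k\times n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Keep $i$, $m$ and $\pi$ as above. The weight of a bijection $\tau\colon[m]\to I$ is $\sum_{j\in I}M_{ij}$ plus the cost of its restriction to $[m]\setminus\{i\}$. This gives the first claim.

Suppose that a tuple $\tau$ has $j_0:=\tau(i)\in J_i$. Its first $m$ entries again form a tuple, so we may assume it has length $m$. Put $l_a=\pi^{-1}(j_{a-1})$ and $j_a=\tau(l_a)$ for $a=1,2,\dots$, until we reach $j_r\notin J_i$. This happens because the $j_a$ are distinct. Let $L=\{l_1,\dots,l_r\}$. Replacing $\pi$ by $\tau$ on $L$ gives an injection, so the cost of $\pi$ on $L$ is at most that of $\tau$. Now replace $\tau$ by $\pi$ on $L$ and put $j_r$ in position $i$. This is a different ordering of the same set, of weight at most that of $\tau$, a contradiction.

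\smallskip

(2) Let $y_{ij}$ be the determinant of the first $m$ rows of $X$ on the columns $J_i$ followed by $j$. By (1), it has the stated initial term after multiplying each row of $Y$ by a sign. Expanding along column $j$ gives $Y=GX$, where $G$ is block lower triangular. Let $\Phi_m$ be the leading principal minor of $G$ of size $m$. Then $p_I(Y)=\Phi_{|I|}p_I$. So $\Phi_m$ is an invariant polynomial and lies in $R$.

Let $f\in R$ be homogeneous with row degrees $\lambda_i$. Let $f_\Sigma$ be obtained from $f$ by setting the variables outside $\Sigma$ to zero. Then
\begin{equation}\label{eq: substitution}
f(Y)=f\prod_{m\in E}\Phi_m^{d_m}\qquad\text{and}\qquad \init_M(f(Y))=x^{\sum_i\lambda_iU_i}\init_M(f_\Sigma).
\end{equation}
Taking $f=p_I$ and using (1), we get $\init_M(\Phi_m)=x^{U_{\le m}}$.

\smallskip

(3) Since $\sum_m d_mU_{\le m}=\sum_i\lambda_iU_i$, equation~\eqref{eq: substitution} now gives $\init_M(f)=\init_M(f_\Sigma)$, which proves the first claim. By (1), $\ZZ S_\Lambda$ contains $e_{ij}-e_{ij'}$ whenever both entries lie in $\Sigma$. These elements and one $v_I$ of each size generate $V\cap\ZZ^{k\times n}$.
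\end{proof}

We will also use the fact that every $A\in V$ can be written as
\begin{equation}\label{eq: expand}
A=\sum_{(i,j)\in\Sigma}A_{ij}\,(U_i+e_{ij})-\sum_{m\in E}d_m(A)\,U_{\le m}.
\end{equation}

\section{Facets of toric degenerations}\label{sec: main}

In this section, we define the inequalities, state the main theorems and prove them.

\subsection{Monotone and Krylov polynomials}\label{sec: polynomials}

A \emph{tropical polynomial of degree $b\ge0$} is a function on $\RR^k$ of the form
\[
h(u)=\min\{c_\mu+\langle\mu,u\rangle:\mu\in\NN^k,\ \mu_1+\dots+\mu_k=b\},
\]
where the coefficients $c_\mu\in\ZZ\cup\{\infty\}$ are not all infinite. Its right partial derivative $\partial_ih(u)$ is the least value of $\mu_i$ among the exponents that attain the minimum at $u$. We put
\[
b_m(h)=\min\{\mu_1+\dots+\mu_m: c_\mu<\infty\}
\quad\text{and}\quad
L_h(A)=\sum_{i,j}\partial_ih(M_j)A_{ij}-\sum_{m\in E}b_m(h)\,d_m(A).
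\]
For Grassmannians, $L_h(A)\ge0$ is the inequality \eqref{eq: intro}.

\begin{definition}
The polynomial $h$ is \emph{monotone} if $\partial_ih(u)\le\partial_ih(u')$ whenever $u,u'\in\QQ^k$ and the $i$th coordinate of $u'-u$ is a smallest one.
\end{definition}

This is a form of the gross substitutes property, which is familiar from valuated matroids and M-convex functions \cite{DW,Mur}. For $k=3$, the corresponding tropical curves are the honeycombs of Knutson and Tao \cite{KT}.

Let $\kappa\supseteq\CC$ be any field, let $\MO=\kappa[[t]]$ and let $\KK=\kappa((t))$. Suppose that $B_1,\dots,B_k$ are finitely generated $\MO$-submodules of $Q=\KK^b$ that together span $Q$. Let $c_\mu$ be the least valuation of a determinant of $b$ vectors, of which $\mu_i$ are taken from $B_i$. We write $h_B$ for the resulting tropical polynomial.

\begin{definition}\label{def: krylov}
Let $T$ be an endomorphism of $Q$ whose characteristic polynomial lies in $\MO[s]$ and is congruent to $s^b$ modulo $t$. Let $\xi_1,\dots,\xi_k$ generate $Q$ as a $\KK[T]$-module, and put $B_i=\MO[T]\xi_i$. We call $h_B$ a \emph{Krylov polynomial}.
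\end{definition}

So $c_\mu$ is the least valuation of a maximal minor of the matrix $(T^a\xi_i)_{0\le a<b,\,i\in[k]}$ that uses $\mu_i$ columns with index $i$.

\begin{example}\label{ex: krylov}
For $T=0$, we obtain the polynomials of realisable valuated matroids on $[k]$.

For polynomials of large degree, let $T$ be diagonal with distinct entries $a_1,\dots,a_b\in t\CC[[t]]$, and let $\delta_{ll'}$ be the valuation of $a_l-a_{l'}$. Let the $l$th entry of $\xi_i$ be $\gamma_{li}t^{c_{li}}$, where the $\gamma_{li}\in\kappa$ are algebraically independent over $\CC$. The Laplace expansion into generalised Vandermonde determinants has no cancellation, and so
\[
h(u)=\min_{\chi\colon[b]\to[k]}\Big(\sum_{l}\big(c_{l,\chi(l)}+u_{\chi(l)}\big)+\sum_{l<l',\ \chi(l)=\chi(l')}\delta_{ll'}\Big).
\]
\end{example}

\begin{lemma}\label{lem: slopes}
Let $h=h_B$ for any modules $B_1,\dots,B_k$ as above.
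\begin{enumerate}
\item We have $b_m(h)=\dim_\KK Q_m$, where $Q_m=Q/\sum_{i>m}\KK B_i$.
\item The polynomial $h$ is monotone.
\item Suppose that a commutative $\MO$-algebra $D$ acts on $Q$ and that $B_i=D\xi_i$ for all $i$. For $u\in\ZZ^k$, let $I_i(u)$ be the ideal of $i$th coordinates of the vectors $z\in D^k$ with $\sum_l t^{u_l}z_l\xi_l=0$. Then
\[
\partial_ih(u)=\dim_\kappa D/(tD+I_i(u)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by choosing a basis of $\sum_{i>m}\KK B_i$ from these modules and extending it to a basis of $Q$.

For $u\in\ZZ^k$, put $B(u)=\sum_l t^{u_l}B_l$ and $B^i(u)=\sum_{l\ne i}t^{u_l}B_l$. A family of $b$ vectors from the modules $t^{u_l}B_l$ has a determinant of least valuation exactly when it reduces to a basis of $B(u)/tB(u)$. The least number of vectors that such a basis takes from the $i$th module is the codimension of the image of $B^i(u)$. Therefore
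\[
\partial_ih(u)=\dim_\kappa N_i(u)/tN_i(u),\quad\text{where}\quad
N_i(u)=B(u)/B^i(u)\cong t^{u_i}B_i/(t^{u_i}B_i\cap B^i(u)).
\]
In the setting of (3) we have $N_i(u)\cong D/I_i(u)$, which proves that part.

For (2), adjoining a root of $t$ does not change the coefficients $c_\mu$, so the formula applies at rational points too. Adding a constant to all coordinates does not change $\partial_ih$. Hence we may assume that $u'\ge u$ and $u'_i=u_i$. Then $B^i(u')\subseteq B^i(u)$, and so $N_i(u')$ surjects onto $N_i(u)$.
\end{proof}

\subsection{The main theorems}

We define two cones by
\begin{align*}
\CM(M)&=\{A\in V_+: L_h(A)\ge0\text{ for all monotone polynomials }h\},\\
\CK(M)&=\{A\in V_+: L_h(A)\ge0\text{ for all Krylov polynomials }h\}.
\end{align*}

\begin{theorem}\label{thm: facets}
Let $M$ be a Khovanskii weight for $\Fl(E;n)$ with monoid $S$ and matching field $\Lambda$. Then
\[
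\CM(M)\subseteq\cone(S)\subseteq\CK(M).
\]
If $S$ is normal, then the second inclusion is an equality and $S=\CK(M)\cap\ZZ^{k\times n}$. If $\cone(S)=\cone(S_\Lambda)$, in particular if $\Lambda$ is toric, then the first inclusion is an equality.
\end{theorem}

\begin{theorem}\label{thm: criterion}
Let $\Lambda$ be a coherent matching field for $\Fl(E;n)$. For a matrix $M$ inducing $\Lambda$, consider the condition
\begin{equation}\label{eq: hall}
\text{every integer point of $\CK(M)$ is a sum of matrices $v_I$.}\tag{H}
\end{equation}
If $\Lambda$ is toric and $S_\Lambda$ is normal, then \eqref{eq: hall} holds for every $M$ inducing $\Lambda$. Otherwise, \eqref{eq: hall} fails for every such $M$ outside a finite union of hyperplanes.
\end{theorem}

Condition \eqref{eq: hall} resembles Hall's marriage theorem. Let $A_{ij}$ count the entries $j$ in row $i$ of a tableau. The condition says that, whenever the inequalities hold, the rows can be rearranged so that each column is a tuple of $\Lambda$. Before giving the proofs, we check it for the two polytopes connected in \cite{CHM2}.

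\begin{example}[GT-polytope]\label{ex: GT}
Let $M_{ij}=(i-1)(n+1-j)$, so that the tuples are the increasing sequences. For $i<k$ and $r\in[n]$, take the Krylov polynomial $h(u)=\min(u_i+n+1-r,\ u_{i+1})$. Its two terms tie at $M_r$. The inequality $L_h(A)\ge0$ is
\[
\sum_{j<r}A_{ij}+\sum_{j>r}A_{i+1,j}\ge\lambda_{i+1}(A),
\qquad\text{that is,}\qquad
\sum_{j<r}A_{ij}\ge\sum_{j\le r}A_{i+1,j}.
\]
These are the interlacing inequalities. They say that the tableau with sorted rows has strictly increasing columns, so \eqref{eq: hall} holds.
\end{example}

\begin{example}[FFLV-polytope]\label{ex: FFLV}
Let $E=\{k\}$ with $k\ge2$, and subtract a large integer from the diagonal entries of the previous matrix. This gives the FFLV matching field of \cite{CHM2}. Its support consists of the diagonal and the columns $j>k$. Given $n=r_0\ge r_1\ge\dots\ge r_k=k+1$, choose integers $c_i$ with $c_{i+1}-c_i=n+1-r_i$ for $1\le i<k$, and let
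\[
h(u)=\min_i\Big(c_i+\sum_{l\ne i}u_l\Big).
\]
This is a Krylov polynomial of degree $k-1$ with $T=0$. On $\Sigma$, the slope $\partial_ih(M_j)$ is $0$ along the path $C=\{(i,j): r_i\le j\le r_{i-1}\}$ and is $1$ elsewhere. Hence $L_h(A)=d_k(A)-\sum_{(i,j)\in C}A_{ij}$. These are the inequalities of the chain polytope. An integer solution is a sum of $d_k(A)$ antichains, obtained by repeatedly removing the minimal elements of its support, so \eqref{eq: hall} holds.
\end{example}

\subsection{Validity of the inequalities}

We show that monotone polynomials give inequalities for all tuples, and that Krylov polynomials give inequalities for the whole Pl\"ucker algebra. Here $M$ need not be a Khovanskii weight.

\begin{lemma}\label{lem: tuples}
We have $S_\Lambda\subseteq\CM(M)$.
\end{lemma}

\begin{proof}
Let $h$ be monotone and let $(j_1,\dots,j_m)$ be the tuple of $I$. In the complete digraph on $[m]$, give the arc $i\to l$ the length $M_{l,j_i}-M_{i,j_i}$. The tuple is the unique ordering of least weight, so every cycle has positive length. Hence there are $u_1,\dots,u_m$ such that $u_l-u_i$ is strictly less than the length of $i\to l$. Taking $u_{m+1},\dots,u_k$ sufficiently negative, we get
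\[
M_{i,j_i}-u_i<M_{l,j_i}-u_l\qquad\text{for all } i\le m \text{ and } l\ne i.
\]
These conditions are open. So we may assume that $u$ is rational and that a single exponent $\mu$ attains $h(u)$. Monotonicity gives $\partial_ih(M_{j_i})\ge\partial_ih(u)=\mu_i$. Therefore $L_h(v_I)\ge\mu_1+\dots+\mu_m-b_m(h)\ge0$.
\end{proof}

\begin{proposition}\label{prop: valid}
If $f\in R$ and $\init_M(f)=x^A$, then $A\in\CK(M)$.
\end{proposition}

\begin{proof}
We may assume that $f$ is homogeneous, and we have $A\in V_+$ by Lemma~\ref{lem: support}. Let $h$ be given by $T$ and $\xi_1,\dots,\xi_k$. We apply Lemma~\ref{lem: slopes}(3) to $D=\MO[s]$, with $s$ acting as $T$. The ideal $I_i(M_j)$ contains the characteristic polynomial of $T$. So its image in $\kappa[s]$ is generated by a power of $s$, and the exponent is $\partial_ih(M_j)$. Taking a general $\CC$-linear combination of $k$ relations, we find for each $j$ polynomials $z_{1j},\dots,z_{kj}\in\MO[s]$ such that
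\[
\sum_i t^{M_{ij}}z_{ij}\,\xi_i=0
\]
and the reduction $\bar z_{ij}\in\kappa[s]$ has order exactly $\partial_ih(M_j)$ at $s=0$ for every $i$. Let $Z=(t^{M_{ij}}z_{ij})$.

Let $m\in E$ and let $\chi_m$ be the characteristic polynomial of $T$ on $Q_m$. It is a monic factor of the characteristic polynomial on $Q$. So it lies in $\MO[s]$ and reduces to $s^{b_m(h)}$. The first $m$ entries of each column of $Z$ lie in the kernel of the surjection $\KK[s]^m\to Q_m$ defined by $\xi_1,\dots,\xi_m$. This kernel has a basis with determinant $\chi_m$. Hence $\chi_m$ divides $p_I(Z)$ whenever $|I|=m$.

It follows that the monic polynomial $\prod_m\chi_m^{d_m(A)}$ divides $t^{-\wt(f)}f(Z)$ in $\KK[s]$. Both lie in $\MO[s]$, so the divisibility holds in $\MO[s]$. Modulo $t$, it says that
\[
s^{\sum_m b_m(h)d_m(A)}\quad\text{divides}\quad\prod_{i,j}\bar z_{ij}^{\,A_{ij}}.
\]
Comparing orders at $s=0$ gives $L_h(A)\ge0$.
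\end{proof}

\subsection{The tropical polynomial of a facet}

We now go in the opposite direction. The total space of the degeneration has a two-dimensional local ring at each toric divisor of the special fiber, and we read off a tropical polynomial from this ring.

\begin{proposition}\label{prop: facet}
Let $M$ be a Khovanskii weight with monoid $S$, and let $\Gamma$ be a facet of $\cone(S)$. There are an inequality $F\ge0$ defining $\Gamma$ and a monotone polynomial $h$ such that $F\ge L_h$ on $V_+$. If $S$ is normal, then $h$ can be taken to be a Krylov polynomial.
\end{proposition}

\begin{proof}
For $0\ne f\in R$, put $\tilde f=t^{-\wt(f)}f$, and put $\tilde0=0$. Let $\MR\subseteq R[t^{\pm1}]$ be the $\CC[t]$-algebra generated by these elements. Then $\MR/t\MR=\CC[S]$, with $\tilde f$ reducing to $\init_M(f)$. The algebra $\MR$ is generated by $t$ and lifts of finitely many generators of $\CC[S]$. It is normal, because
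\[
\MR=R[t^{\pm1}]\cap\CC[t,\ t^{-M_{ij}}x_{ij}].
\]
The monomials outside $\Gamma$ span a prime ideal $\mathfrak q\subseteq\CC[S]$ of height one. Its preimage $\mathfrak p\subseteq\MR$ has height two. Let $D$ be the completion of $\MR_{\mathfrak p}$. Since $\MR$ is excellent, $D$ is a normal local domain of dimension two. So $D'=D[1/t]$ is a Dedekind domain. Choose a coefficient field $\kappa\supseteq\CC$ of $D$. This makes $D$ an algebra over $\MO=\kappa[[t]]$.

For $A\in S$, let $F(A)$ be the length of $\CC[S]_{\mathfrak q}/(x^A)$. This function is additive and nonnegative, and it vanishes exactly on $S\cap\Gamma$. So it extends to a linear functional on $V$ that defines $\Gamma$.

\medskip\noindent{\bf Claim 1.}
\emph{If $\init_M(f)=x^A$, then $D/(\tilde f)$ is a free $\MO$-module of rank $F(A)$.}

\smallskip
The monomial $x^A$ is a nonzerodivisor on $\CC[S]_{\mathfrak q}$, hence on its completion $D/tD$. So either $\tilde f$ is a unit or $t,\tilde f$ is a regular sequence. In both cases $D/(\tilde f)$ has no $t$-torsion. It is complete, and its reduction modulo $t$ has dimension $F(A)$ over $\kappa$. The claim follows.

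\medskip

Let $Y$ be as in Lemma~\ref{lem: support}. Let $Q$ be the $D'$-module with generators $\xi_1,\dots,\xi_k$ and relations
\begin{equation}\label{eq: relations}
\sum_i t^{M_{ij}}\tilde y_{ij}\,\xi_i=0\qquad\text{for } j\in[n].
\end{equation}
Since $t^{M_{ij}}\tilde y_{ij}=t^{-\langle M,U_i\rangle}y_{ij}$, the matrix of relations is $Y$ with its rows multiplied by units of $D'$. Let $Q_m$ be the quotient of $Q$ by $\xi_{m+1},\dots,\xi_k$.

\medskip\noindent{\bf Claim 2.}
\emph{For $m\in E$, the module $Q_m$ is killed by $\Phi_m$ and has dimension $F(U_{\le m})$ over $\KK$.}

\smallskip
The Pl\"ucker forms of size $m$ have no common factor in the factorial ring $R[t^{\pm1}]$. Every prime of $\MR_{\mathfrak p}[1/t]$ has height at most one. So these forms generate the unit ideal in that ring, and hence in $D'$. The module $Q_m$ is presented by the first $m$ rows of the matrix of relations. By Lemma~\ref{lem: support}(2), the maximal minors of this presentation generate the ideal $(\Phi_m)$, which therefore kills $Q_m$. As $D'$ is a Dedekind domain, $Q_m$ and $D'/(\Phi_m)$ have the same composition factors. The dimension now follows from Claim~1.

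\medskip

Put $B_i=D\xi_i$. By the two claims, these are finitely generated $\MO$-modules that span the finite-dimensional space $Q$. Let $h=h_B$. By Lemma~\ref{lem: slopes}, it is monotone and $b_m(h)=F(U_{\le m})$ for $m\in E$. The relation \eqref{eq: relations} shows that $\tilde y_{ij}\in I_i(M_j)$. So, for $(i,j)\in\Sigma$, we have
\[
\partial_ih(M_j)\le\dim_\kappa D/(t,\tilde y_{ij})=F(U_i+e_{ij}).
\]
Applying $F$ to \eqref{eq: expand} gives $F(A)\ge L_h(A)$ for all $A\in V_+$.

Finally, suppose that $S$ is normal. Then $\CC[S]_{\mathfrak q}$ is a discrete valuation ring, and so $D=\MO[[s]]$ for some $s$. Let $T$ be multiplication by $s$ on $Q$. By Weierstrass preparation, $D/(\tilde\Phi_k)=\MO[s]/(\chi)$, where $\chi$ is monic and congruent to a power of $s$ modulo $t$. Hence $B_i=\MO[T]\xi_i$. Every eigenvalue of $T$ is a root of $\chi$ and so has positive valuation. Thus the characteristic polynomial of $T$ is as required in Definition~\ref{def: krylov}, and $h$ is a Krylov polynomial.
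\end{proof}

\begin{remark}
The proof shows that each facet needs only one polynomial, and that its degree is $F(U_{\le k})$. When $S$ is normal, $F$ is the primitive integral functional defining the facet.
\end{remark}

We can now prove the main theorems.

\begin{proof}[\bf Proof of Theorem~\ref{thm: facets}]
Every $x^A$ with $A\in S$ is the initial form of an element of $R$. So $\cone(S)\subseteq\CK(M)$ by Proposition~\ref{prop: valid}. By Lemma~\ref{lem: support}, we have $\ZZ S=V\cap\ZZ^{k\times n}$, so $\cone(S)$ is cut out in $V$ by its facet inequalities. By Proposition~\ref{prop: facet}, each of these holds on $\CM(M)$, which gives the first inclusion. If $S$ is normal, then each of them holds on $\CK(M)$. In this case $\cone(S)=\CK(M)$ and $S$ is its set of integer points. The last statement follows from Lemma~\ref{lem: tuples}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: criterion}]
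If $\Lambda$ is toric, then every $M$ inducing it is a Khovanskii weight with monoid $S_\Lambda$. So the first statement follows from Theorem~\ref{thm: facets}.

By Proposition~\ref{prop: valid}, we always have $\cone(S_\Lambda)\subseteq\CK(M)$. Hence, if $S_\Lambda$ is not normal, then \eqref{eq: hall} fails for every $M$. Suppose that $\Lambda$ is not toric. Then there is a vector of row degrees $\lambda$ for which $\dim R_\lambda$ exceeds the number of elements of $S_\Lambda$ with these row sums. Outside finitely many hyperplanes, $M$ gives distinct weights to all monomials with row degrees $\lambda$. For such $M$, the elements of $R_\lambda$ have $\dim R_\lambda$ distinct initial monomials. Their exponents lie in $\CK(M)$ by Proposition~\ref{prop: valid}, and at least one of them is not in $S_\Lambda$. So \eqref{eq: hall} fails.
\end{proof}

Combinatorial mutations preserve the Ehrhart polynomial \cite[Proposition~4]{ACGK}. So the following applies to every coherent matching field polytope that is mutation equivalent to the GT-polytope, including all the polytopes in the sequence of \cite{CHM2}. It does not assume that $P_\Lambda$ is normal.

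\begin{corollary}
Let $\Lambda$ be a coherent matching field for $\Gr(k,n)$. If $P_\Lambda$ has the Ehrhart polynomial of the GT-polytope, then $\cone(P_\Lambda)=\CM(M)=\CK(M)$ for some $M$ inducing $\Lambda$.
\end{corollary}

\begin{proof}
Refine a weight inducing $\Lambda$ to an additive total order on exponents. Let $S$ be the monoid of least exponents of nonzero elements of $R$. Then $S_\Lambda\subseteq S\subseteq\ZZ S_\Lambda$ by Lemma~\ref{lem: support}. In degree $d$, the monoid $S$ has $\dim R_d=|dP_\Lambda\cap\ZZ^{k\times n}|$ elements. An element of $S$ outside $\cone(P_\Lambda)$ would generate, together with $S_\Lambda$, a monoid whose polytope has larger volume, contradicting this count for large $d$. Hence $S=\cone(P_\Lambda)\cap\ZZ^{k\times n}$, which is finitely generated and normal. Now apply Theorem~\ref{thm: facets} to a Khovanskii weight representing the order.
\end{proof}

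\section{Matching field polytopes of bounded facet width}\label{sec: helly}

Throughout this section, $\Lambda$ is a coherent matching field for $\Gr(k,n)$ with $k\ge2$. We say that $P_\Lambda$ has \emph{facet width at most $w$} if each facet is defined by a linear functional whose values on the vertices lie in $\{0,1,\dots,w\}$. The polytopes of facet width one are the compressed polytopes, and they are normal \cite{Sul}. The GT and FFLV-polytopes are examples.

Fix a weight $M$ inducing $\Lambda$ and refine it to an additive total order on exponents. Let $\nu(f)$ be the least exponent of $f\ne0$. We call $\Lambda$ \emph{full} if $\nu(f)\in\cone(P_\Lambda)$ for all $0\ne f\in R$, that is, if $P_\Lambda$ is the Newton--Okounkov body of $\nu$. For the restriction of $\Lambda$ to a set of columns, we use the restricted order.

\begin{theorem}\label{thm: helly}
Suppose that $P_\Lambda$ has facet width at most $w$, and let $n_0=k(k-1)+(k-1)(w+1)^k$. If all restrictions of $\Lambda$ to at most $n_0$ columns are full, then $\Lambda$ is full. In particular, if $P_\Lambda$ is normal, then $\Lambda$ is toric if and only if all these restrictions are toric.
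\end{theorem}

The proof removes one column at a time, using the following lemma.

\begin{lemma}\label{lem: remove column}
Let $F\ge0$ define a facet of $\cone(P_\Lambda)$. Let $j\notin J_1\cup\dots\cup J_k$ be a column such that
\begin{equation}\label{eq: free column}
\sum_{i=1}^k F(U_i+e_{ij})\ge F(U_{\le k}).
\end{equation}
If the restriction of $\Lambda$ to $[n]\setminus\{j\}$ is full, then $F(\nu(f))\ge0$ for all $0\ne f\in R$.
\end{lemma}

\begin{proof}
Suppose first that, for some $i$, the facet lies in the hyperplane $A_{ij}=0$. Since $(i,j)\in\Sigma$, the functional $F$ is then a positive multiple of $A_{ij}$ on $V$, and we are done.

Otherwise, for each $i$, choose a vertex $W_i+e_{ij}$ of the facet and let $z_i$ be its Pl\"ucker form. Expand $z_i=\sum_l g_{il}x_{lj}$ along column $j$ and let $\Psi=\det(g_{il})$. This is an $\mathrm{SL}_k$-invariant, so it lies in the Pl\"ucker algebra $R'$ of the remaining columns. We have $\nu(g_{ii})=W_i$, and $\wt(g_{il})+M_{lj}>\wt(g_{ii})+M_{ij}$ for $l\ne i$. Hence the diagonal product has strictly smaller weight than the other products in $\Psi$, and $\nu(\Psi)=\sum_iW_i$. We have
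\[
\sum_i W_i=\sum_i(W_i+e_{ij})-\sum_i(U_i+e_{ij})+U_{\le k},
\]
so \eqref{eq: free column} gives $F(\nu(\Psi))\le0$.

The ring $R$ is graded by column degrees, so we may assume that $f$ is homogeneous of degree $e$ in column $j$. By Cramer's rule,
\[
\Psi^ef=\sum_{|\alpha|=e}c_\alpha\,z_1^{\alpha_1}\cdots z_k^{\alpha_k},
\]
where the $c_\alpha$ are polynomials in the remaining columns. They are uniquely determined, hence invariant, and so they lie in $R'$. The least exponent of the summand indexed by $\alpha$ has $j$th column equal to $\alpha$. So these exponents are distinct, and for some $\alpha$ we have
\[
e\,\nu(\Psi)+\nu(f)=\nu(c_\alpha)+\sum_i\alpha_i(W_i+e_{ij}).
\]
Since the restriction is full, $F(\nu(c_\alpha))\ge0$. Therefore $F(\nu(f))=F(\nu(c_\alpha))-eF(\nu(\Psi))\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: helly}]
We use induction on $n$, and we may assume that $n>n_0$. The polytope of a restriction is a face of $P_\Lambda$. Each facet of this face is cut out by a facet of $P_\Lambda$, so the face has facet width at most $w$. By induction, all restrictions to $n-1$ columns are full.

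Let $F$ define a facet and take values in $\{0,\dots,w\}$ on the vertices. More than $(k-1)(w+1)^k$ columns $j$ lie outside $J_1\cup\dots\cup J_k$. For each of them, the vector $(F(U_i+e_{ij}))_{i\in[k]}$ lies in $\{0,\dots,w\}^k$ by Lemma~\ref{lem: support}(1). So some set $I$ of $k$ such columns share the same vector. For $j\in I$, equation~\eqref{eq: expand} gives
\[
\sum_iF(U_i+e_{ij})-F(U_{\le k})=F(v_I)\ge0.
\]
By Lemma~\ref{lem: remove column}, we have $F(\nu(f))\ge0$ for all $f\ne0$. This holds for every facet and $\nu(f)\in V$, so $\Lambda$ is full.

A restriction of a toric matching field is toric, by the grading by columns, and a toric matching field is full. Conversely, suppose that $\Lambda$ is full and $P_\Lambda$ is normal. By Lemma~\ref{lem: support}(3), every $\nu(f)$ lies in $\cone(P_\Lambda)\cap\ZZ S_\Lambda=S_\Lambda$. So $\Lambda$ is toric, which proves the last statement.
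\end{proof}

\end{document}
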